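\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\veps}{\boldsymbol{\varepsilon}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Nf}{N_{\mathrm f}}
\newcommand{\pf}{\mathbf{p}_{\mathrm f}}
\newcommand{\gc}{\gamma_{\mathrm c}}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\core}{\mathscr{D}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\form}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ch}{\mathsf{C}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
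\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Multiplicity of no-pair ground states]{Ground states of hydrogen-like atoms in relativistic QED:\\ The multiplicity in the no-pair model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ground state energy of the no-pair operator of a hydrogen-like atom in the quantized radiation field is known to be an evenly degenerate eigenvalue. We prove that its multiplicity is finite for all values of the parameters. It is exactly two if the elementary charge is below a threshold that depends only on the ultra-violet cut-off. This threshold is uniform in the Coulomb coupling constant $\gamma\in(0,2/(2/\pi+\pi/2)]$, although the electronic spectral gap closes as $\gamma\to0$. The weak coupling theorem includes the existence of ground states and does not use gauge invariance. In particular, it holds without infra-red regularization for the operator defined by the projection of the free Dirac operator.
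\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the ground states of the no-pair operators
\begin{equation}\label{NP}
H^+_{\gamma,\theta}:=P^+_{\theta\V A}\,(D_{\V A}-\gamma/|\V x|+\Hf)\,P^+_{\theta\V A}\,,\qquad\theta\in[0,1]\,.
\end{equation}
Here $\V A$ is the quantized vector potential with charge $e$ and ultra-violet cut-off $\Lambda$, $\Hf$ is the field energy, and $P^+_{\theta\V A}$ is the positive spectral projection of the Dirac operator with vector potential $\theta\V A$. The value $\theta=1$ gives the gauge invariant model of Lieb and Loss \cite{LL}. For $\theta=0$ one projects with the free Dirac operator, as Brown and Ravenhall did.

K\"onenberg, Matte, and Stockmeyer \cite{KMS} showed that $H^+_{\gamma,1}$ is bounded below precisely for
\[
\gamma\le\gc:=2/(2/\pi+\pi/2)\,.
\]
Their main theorem says that, for $0<\gamma<\gc$ and all $e$ and $\Lambda$, the bottom of the spectrum is an evenly degenerate eigenvalue. K\"onenberg and Matte \cite{KM} added existence at $\gamma=\gc$. The degeneracy comes from Kramers' theorem, which gives no upper bound on the multiplicity. For $\theta=0$, existence was known under an infra-red regularization, and the introduction of \cite{KMS} regards it as unlikely that this can be removed.

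We show that, for $|e|\le e_0(\Lambda)$, every operator \eqref{NP} with $0<\gamma\le\gc$ has exactly two linearly independent ground states (Theorem~\ref{thm-main}). For $\theta=1$ this determines the multiplicity in the theorem of \cite{KMS}. For $\theta=0$ it shows that no infra-red regularization is needed at weak coupling. For $\theta=1$ and arbitrary $e$ we prove that the multiplicity is always finite, and equal to two for small $\Lambda$ (Theorem~\ref{thm-finite}). We do not know whether it equals two for all $e$ and $\Lambda$, and we do not compute $e_0$.

In non-relativistic QED, exact two-fold degeneracy at weak coupling is due to Hiroshima and Spohn \cite{HS}; see also \cite{BFS,Hi}. There the external potential is fixed before the coupling is made small. The independence of $e_0$ from $\gamma$ is the main difficulty here. It is needed to cover the physical relation $\gamma=Ze^2$ at fixed $Z$ and $\Lambda$, because the level spacing, of order $e^4$, is then much smaller than the self-energy, of order $e^2$. We therefore determine the dispersion relation of the dressed free electron first, and add the Coulomb potential afterwards.

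Our method is a version of Pizzo's iterative perturbation theory \cite{Pi,BFP}. That theory has been used to control the second derivative of the mass shell in the non-relativistic \cite{FP} and semi-relativistic \cite{KM2} Pauli-Fierz models. The idea that a discrete symmetry can replace gauge invariance in the infra-red problem comes from work on the spin-boson model \cite{HH,BBKM}; we use parity. Gaps of infra-red cut-off Hamiltonians are used to bound multiplicities in \cite{AF}. The proof of finite multiplicity follows the pull-through and compactness arguments of \cite{BFS,Ge,GLL}. For $\gamma<\gc$, finiteness could also be extracted from the infra-red bounds in \cite[Proposition~7.1]{KMS}.

\smallskip\noindent
{\em The organization of this article.}
Section~\ref{sec-model} contains the definitions and the results. In Section~\ref{sec-rb} we estimate how the Hamiltonian changes when a shell of photon momenta is added. Section~\ref{sec-ir} carries out the induction over these shells, for the atom and for the free electron at fixed total momentum simultaneously. In Section~\ref{sec-gap} we use the result for the free electron to start the induction for the atom. The two theorems are proved in Sections~\ref{sec-ex} and~\ref{sec-finite}.

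\smallskip\noindent
{\em Notation.}
We write $\jb{y}=(1+|y|^2)^{1/2}$. The form of an operator $H$ is $H[\phi,\psi]$, and $H[\psi]:=H[\psi,\psi]$. Its min-max values are $\mu_1(H)\le\mu_2(H)\le\dots$, and $\dom(H)$ is its domain. Constants $C$ may change from line to line.

\section{Definition of the model and main results}\label{sec-model}

Let $\Fock$ be the bosonic Fock space over $L^2(\RR^3\times\ZZ_2)$, with vacuum $\Omega$, and let $\HR:=L^2(\RR^3,\CC^4)\otimes\Fock$. For $k=(\V k,\lambda)$ put $\omega(k):=|\V k|$, and set
\[
\Hf:=d\Gamma(\omega),\quad\pf:=d\Gamma(\V k),\quad\Nf:=d\Gamma(1),\quad\varphi(f):=a^\dagger(f)+a(f).
\]
With real orthonormal polarization vectors $\veps(k)\perp\V k$ we define
\[
\V G(k):=-e\,\frac{1_{\{|\V k|\le\Lambda\}}}{2\pi|\V k|^{1/2}}\,\veps(k)\,,\qquad\V A(\V x):=\varphi(e^{-i\V k\cdot\V x}\V G)\,.
\]
Then
\begin{equation}\label{G}
\int_{\omega\le\rho}|\V G|^2\,dk\le e^2\rho^2,\qquad\int_{\omega\le\rho}\omega^{-1}|\V G|^2\,dk\le e^2\rho\,,\qquad\rho>0\,.
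\end{equation}
Let $\valpha,\beta$ be the Dirac matrices in the standard representation. The operator $D_{\V A}:=\valpha\cdot(-i\nabla+\V A)+\beta$ is essentially self-adjoint on $\core:=\dom(D_{\V 0})\cap\dom(\Hf)$ and satisfies $|D_{\V A}|\ge1$ \cite{LL,KMS}. We put $P^+_{\theta\V A}:=1_{(0,\infty)}(D_{\theta\V A})$ and define $H^+_{\gamma,\theta}$ as the Friedrichs extension of \eqref{NP} from $P^+_{\theta\V A}\core$. Its semi-boundedness in the cases considered is discussed in Subsection~\ref{ssec-forms}.

Parity is the unitary involution $\cI$ that multiplies by $\beta$, reflects $\V x$, and maps each one-photon function, viewed as a transversal vector field $\V f(\V k)$, to $-\V f(-\V k)$. Vectors with $\cI\psi=\psi$ are called even. The operators $H^+_{\gamma,\theta}$ commute with $\cI$ and with the usual representation of $SU(2)$ by rotations.

\begin{theorem}[{\bf Existence and exact multiplicity}]\label{thm-main}
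For every $\Lambda_0>0$ there is $e_0>0$ with the following property. If $|e|\le e_0$, $\Lambda\in(0,\Lambda_0]$, $\gamma\in(0,\gc]$, and $\theta\in[0,1]$, then $\inf\spec H^+_{\gamma,\theta}$ is an eigenvalue of multiplicity exactly two. The ground states are even and have total angular momentum $1/2$.
\end{theorem}

\begin{proof}
See Section~\ref{sec-ex}.
\end{proof}

\begin{theorem}[{\bf Arbitrary charge}]\label{thm-finite}
Let $e\in\RR$ and $\gamma\in(0,\gc]$. For every $\Lambda>0$, the eigenvalue $\inf\spec H^+_{\gamma,1}$ has finite multiplicity. There is $\Lambda_1(e,\gamma)>0$ such that the multiplicity is two for $\Lambda\le\Lambda_1$.
\end{theorem}

\begin{proof}
See Section~\ref{sec-finite}.
\end{proof}

\section{Relative bounds}\label{sec-rb}

We assume $\Lambda\le\Lambda_0$ and, without loss of generality, $\Lambda_0\ge8$. Photons with $\omega>\Lambda_0$ decouple and do not affect the ground state problem, so we omit them from $\Fock$. In this section constants depend only on $\Lambda_0$ and on an upper bound for $|e|$.

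\subsection{Cut-off operators and symmetries}

For $n\in\NN_0\cup\{\infty\}$ put
\[
\rho_n:=2^{-n}\Lambda_0\,,\qquad\V G^n:=1_{\{\omega>\rho_n\}}\V G\,,
\]
so that $\V G^0=0$ and $\V G^\infty=\V G$. Conjugation with $e^{i\pf\cdot\V x}$ turns $-i\nabla+\V A$ into $-i\nabla-\pf+\varphi(\V G)$. We use this representation unless stated otherwise, and we treat two cases in parallel.
\begin{itemize}
\item {\em The atom:} the space is $\HR$, $\V p=-i\nabla$, and $V=-\gamma w$, where $w:=|\V x|^{-1}$ and $\gamma\in[0,\gc]$.
\item {\em The fiber:} the space is $\CC^4\otimes\Fock$, $\V p\in\RR^3$, and $V=0$.
\end{itemize}
For $\xi=(\xi',\xi'')\in\RR^3\times\RR^3$ with $|\xi|\le2\Lambda_0$ we set
\begin{align*}
D^n(\xi)&:=\valpha\cdot\big(\V p+\xi'-\pf+\theta\varphi(\V G^n)\big)+\beta\,,\\
W^n(\xi)&:=\valpha\cdot\big(\xi''+(1-\theta)\varphi(\V G^n)\big)\,,\\
L^n&:=[\Hf,D^n]=\theta\,\valpha\cdot\big(a^\dagger(\omega\V G^n)-a(\omega\V G^n)\big)\,.
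\end{align*}
Suppressing $n$ and $\xi$, we write $R(y):=(D-iy)^{-1}$ and
\[
S:=\operatorname{sgn}D=\frac1\pi\int_\RR R(y)\,dy
\]
(a strong principal value). We define $H=H^n(\xi)$ on $\core$ by
\begin{align}
H&:=|D|+1-S+\tfrac12(V+W+\Hf)+\tfrac12S(V+W+\Hf)S\nonumber\\
&\;=DS+1-S+\Hf+\tfrac12(V+SVS)+\tfrac12(W+SWS)\label{H}\\
&\qquad-\frac1{2\pi}\,S\int_\RR R(y)LR(y)\,dy\,.\nonumber
\end{align}
That $S\core\subset\core$ follows from \eqref{TRT} below. The operator $H$ commutes with $S$. For the atom, the part of $H^\infty(0)$ in $\{S=1\}$ is the transform of $H^+_{\gamma,\theta}$. The term $1-S$ serves to lift the part in $\{S=-1\}$. An omitted argument means $\xi=0$, and $\partial_1,\dots,\partial_6$ are derivatives with respect to $\xi$.

Let $\HR_n$ be the subspace of vectors without photons in $\{\omega\le\rho_n\}$. It reduces $H^m(\xi)$ for $m\le n$. We write $H_n$ for the part of $H^n$ in $\HR_n$, and $H_n(\V p)$ when the fiber momentum has to be displayed. For $\gamma=0$ the atomic operator is the direct integral of the fibers.

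Let $\vartheta$ be complex conjugation in the momentum representation, followed by the matrix $\operatorname{diag}(\sigma_2,-\sigma_2)$, where $\sigma_2$ is the second Pauli matrix. This is the anti-unitary used in \cite{KMS}. It commutes with $\valpha$, $\beta$, $\V p$, $\pf$, $\Hf$, $\varphi(\V G^n)$, and $V$. Hence it commutes with $H^n(\xi)$ in both cases. Since $\vartheta^2=-1$, all eigenvalues are evenly degenerate. Moreover, a hermitian $\vartheta$-invariant form on a two-dimensional $\vartheta$-invariant space is a multiple of the scalar product.

For the atom, $\cI H^n(\xi)\cI=H^n(-\xi)$. On the fibers, parity intertwines $H_n(\V p)$ and $H_n(-\V p)$.

\subsection{Products of resolvents}

Let $T$ denote one of the weights
\[
\tau+\Hf\,,\qquad T_n:=\tau+\Hf+\rho_n^{-1}\,d\Gamma(1_{\{\omega\le\rho_n\}}\omega)\,,\quad n\in\NN_0\,,
\]
where $\tau\ge1$ will be fixed in a moment. We define
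\[
\|\psi\|_{+,n}^2:=\big\||D^0|^{1/4}\psi\big\|^2+\|T_n^{1/2}\psi\|^2.
\]
The dual norm is $\|\cdot\|_{-,n}$, and $\tn{X}_n$ is the norm of $X$ as a map from $\|\cdot\|_{+,n}$ to $\|\cdot\|_{-,n}$. For the weight $\tau+\Hf$ we drop the index $n$. Thus $\|\cdot\|_+\le\|\cdot\|_{+,n}$, with equality on $\HR_n$. Since $|\pf|\le\Hf$, replacing $|D^0|=\jb{\V p-\pf}$ by $\jb{\V p}$ gives equivalent norms.

We first commute $T$ through resolvents, as in \cite{MS}. Write $T=\tau+d\Gamma(\varpi)$, where $\omega\le\varpi\le\Lambda_0+1$. The standard bound
\begin{equation}\label{aT}
\|a^\sharp(f)T^{-1/2}\|\le\|\varpi^{-1/2}f\|+\|f\|
\end{equation}
gives $\|[T,D]T^{-1/2}\|\le C$ for every $D=D^m(\xi)$. Fix $\tau$ so large that $X:=[T,D]T^{-1}$ has norm at most $1/2$. Then $TR(y)T^{-1}=(D+X-iy)^{-1}$. The resolvent identity, duality, and interpolation yield
\begin{equation}\label{TRT}
\|T^sR(y)T^{-s}\|\le2\jb y^{-1},\qquad\|T^sST^{-s}\|\le2\,,\qquad|s|\le1\,.
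\end{equation}

An operator $Y$ is an {\em insertion of degree $0$ and size $s$} if $Y$ and $T^{\pm1/2}YT^{\mp1/2}$ have norm at most $s$. It is an {\em insertion of degree $1$ and size $s$} if $YT^{-1/2}$ and $T^{-1/2}Y$ have norm at most $s$. A {\em chain} is an integral
\[
\ch=\int_\RR R_0(y)Y_1R_1(y)\cdots Y_\ell R_\ell(y)\,dy\,,\qquad\ell\ge1\,,
\]
where the $Y_j$ are insertions and each $R_j$ is the resolvent of some $D^m(\xi)$. In chains and in products, degrees are added and sizes are multiplied. Sign functions have degree $0$ and size $1$.

\begin{lemma}\label{le-chain}
The following operators are bounded in the norm $\tn{\cdot}$ or $\tn{\cdot}_n$ associated with $T$ by $C$ times their size. Here $C$ may also depend on the number of factors.
\begin{enumerate}
\item[(a)] Products of sign functions, insertions, and chains, of total degree at most $2$.
\item[(b)] $D\ch$, where $\ch$ has degree at most $1$ and $R_0$ is the resolvent of $D$.
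\item[(c)] For the atom, $Zw\ch$ and $\ch wZ$, where $\ch$ has degree at most $1$ and $Z$ is a sign function or a chain of degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We normalize all sizes to $1$.

(a): Multiply by $T^{-1/2}$ on both sides. By \eqref{TRT} these factors can be moved inwards until they meet the insertions of degree $1$. Each chain contains at least two resolvents, so the integrals converge.

(b): In the same way,
\begin{equation}\label{tail}
\|Y_1R_1(y)\cdots Y_\ell R_\ell(y)\psi\|\le C\jb y^{-1}\|T^{1/2}\psi\|\,.
\end{equation}
The spectral theorem gives $\|DR_0(y)^*\phi\|\le\jb y^{-1/4}\||D|^{1/4}\phi\|$. Finally, $D^2\le2(D^0)^2+CT$ and operator monotonicity imply $|D|^{1/2}\le C(|D^0|^{1/2}+T)$.

(c): We first show that $Z$ is bounded with respect to the plus-norm. By \eqref{TRT}, $T^{1/2}ZT^{-1/2}$ is bounded. Since $\|D^0R(y)\psi\|\le C\|T^{1/2}\psi\|$, we have
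\[
\big\||D^0|^{1/4}R(y)\psi\big\|\le C\jb y^{-3/4}\|T^{1/2}\psi\|\,.
\]
This settles chains of degree $0$. For sign functions use
\[
S-S^0=-\frac1\pi\int R^0(y)(D-D^0)R(y)\,dy\,,\qquad\big\||D^0|^{1/4}R^0(y)\big\|\le\jb y^{-3/4}.
\]
Adjoints of chains are chains, so it remains to bound $w\ch$.

In the original representation, $D^2$ is the sum of a magnetic Laplacian, the identity, and a Zeeman term. The square of the Zeeman term is at most $CT$, so its modulus is at most $CT^{1/2}$. As $\V A(\V x)$ is symmetric, the gradient of $\V x\mapsto\|u(\V x)\|$ is bounded pointwise by the norm of the covariant gradient of $u$. Hardy's inequality thus gives
\[
\|wu\|\le2\|Du\|+C\|T^{1/4}u\|\,,\qquad u\in\core\,.
\]
The formula $T^{-1/4}=c\int_0^\infty t^{-1/4}(T+t)^{-1}dt$ and the boundedness of $[T,D]T^{-1}$ show that $\|[D,T^{-1/4}]\|\le C$. Hence $\|wT^{-1/4}R_0(y)\|\le C$. By H\"older's inequality,
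\[
\|w^{7/8}T^{-1/4}R_0(y)\|\le C\jb y^{-1/8}.
\]
Together with \eqref{tail} this yields
\[
|\SP{\phi}{w\ch\psi}|\le C\|w^{1/8}T^{1/4}\phi\|\,\|T^{1/2}\psi\|\,.
\]
We conclude by means of $\|w^{1/8}T^{1/4}\phi\|^2\le\|w^{1/4}\phi\|\,\|T^{1/2}\phi\|$ and $w^{1/2}\le C|D^0|^{1/2}$.
\end{proof}

\begin{lemma}\label{le-rb}
For $n\in\NN_0$, $n\le m\le\infty$, and every multi-index $\nu\ne0$,
\begin{align}
\tn{\partial^\nu H^m(\xi)}&\le C_\nu\,,\label{der}\\
\tn{H^m-H^0}+\tn{S^m-S^0}&\le C|e|\Lambda^{1/2},\label{hard}\\
\tn{H^m-H^n}_n&\le C|e|\rho_n\,.\label{soft}
\end{align}
\end{lemma}

\begin{proof}
The derivatives $\partial_iD$ and $\partial_iW$ are constant matrices, and $\partial_iR=-R(\partial_iD)R$. So $\partial^\nu S$ is a sum of chains of degree $0$. The operators $W$ and $L$ are insertions of degree $1$. Leibniz' rule applied to \eqref{H} therefore produces only terms covered by Lemma~\ref{le-chain}, and \eqref{der} follows.

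By \eqref{G} and \eqref{aT}, the differences $D^m-D^n$, $W^m-W^n$, and $L^m-L^n$ are insertions of degree $1$ and size $C|e|\rho_n$ for the weight $T_n$. Thus
\[
S^m-S^n=-\frac1\pi\int R^m(y)(D^m-D^n)R^n(y)\,dy
\]
is a chain of that degree and size. We write
\begin{align*}
D^mS^m-D^nS^n&=D^m(S^m-S^n)+(D^m-D^n)S^n,\\
S^mVS^m-S^nVS^n&=S^mV(S^m-S^n)+(S^m-S^n)VS^n.
\end{align*}
Telescoping the other summands of \eqref{H} gives terms of type (a). This proves \eqref{soft}. For \eqref{hard} take $n=0$ and the weight $\tau+\Hf$. The three differences then have size $C|e|\Lambda^{1/2}$.
\end{proof}

\subsection{Form domains}\label{ssec-forms}

For the atom in the original representation we have $H^0=B_\gamma+1-S_{\V 0}+\Hf$, where
\[
B_\gamma:=|D_{\V 0}|-\tfrac\gamma2\,(w+S_{\V 0}wS_{\V 0})\,,\qquad S_{\V 0}:=\operatorname{sgn}D_{\V 0}\,.
\]
The parts of $B_\gamma$ in $\{S_{\V 0}=\pm1\}$ are two copies of the Brown-Ravenhall operator. Uniformly in $\gamma\le\gc$ one has $B_\gamma\ge1-\gc>0$ \cite{Ti} and $|D_{\V 0}|^{1/2}\le C(B_\gamma+1)$; see \cite{Fr} and \cite[Section~3]{KMS}. Consequently
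\begin{equation}\label{co0}
\|\psi\|_+^2\le C\,(H^0-1+S^0)[\psi]\le C\,H^0[\psi]\,.
\end{equation}
For the fibers \eqref{co0} is obvious. For small $|e|$, \eqref{hard} now gives
\begin{equation}\label{co}
(1-C|e|)H^0\le H^m\le(1+C|e|)H^0,\qquad H^m-1+S^m\ge0\,.
\end{equation}
From now on $H^m$ denotes the Friedrichs extension. Its form domain $\form$ is that of $H^0$.

For the atom with $\theta=1$ and arbitrary $e$ we use \cite[Theorems~3.2 and~3.3]{KMS} instead. They show, for all $\gamma\le\gc$, that $H^\infty$ has the same domain and form domain as $H^0$, and that
\begin{equation}\label{co1}
\|\psi\|_+^2\le C\,H^\infty[\psi]+C'\|\psi\|^2.
\end{equation}

\subsection{Adding a shell of photons}

We have $\HR_{n+1}=\HR_n\otimes\Fock_n$, where $\Fock_n$ is the Fock space of the shell $\{\rho_{n+1}<\omega\le\rho_n\}$. With $\V g:=\V G^{n+1}-\V G^n$ we define six operators in $\Fock_n$,
\[
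\eta=(\eta_1,\dots,\eta_6):=\big(\theta\varphi(\V g)-\pf\,,\,(1-\theta)\varphi(\V g)\big)\,.
\]
For $\Phi\in\Fock_n$ in the domain of all powers of $\Nf$, let $I_\Phi\psi:=\psi\otimes\Phi$ on $\HR_n$, and $I_\Phi:=0$ on $\HR_n^\perp$. For the weight $T_n$ this is an insertion of degree $0$ and size $C\|(1+\Nf)^{1/2}\Phi\|$. The same number bounds $I_\Phi$ with respect to $\|\cdot\|_{+,n}$ and with respect to $\|\cdot\|_{-,n}$.

\begin{lemma}\label{le-shell}
Let $|e|$ be small. Suppose that
\[
\|(1+\Nf)^{1/2}X_1\cdots X_\ell\,\Phi\|\le\delta\rho_n^\ell
\]
whenever $1\le\ell\le3$ and $X_j\in\{\Hf,\eta_1,\dots,\eta_6\}$. Then $I_\Phi$ maps $\form$ continuously into itself, and
\begin{align}
\tn{(\partial^\nu H^{n+1})I_\Phi-I_\Phi\,\partial^\nu H^n}_n&\le C\delta\rho_n\,,\quad0\le|\nu|\le2\,,\label{T1}\\
\tn{H^{n+1}I_\Phi-I_\Phi H^n-I_{\Hf\Phi}-{\textstyle\sum_i}I_{\eta_i\Phi}\,\partial_iH^n}_n&\le C\delta\rho_n^2\,.\label{T2}
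\end{align}
\end{lemma}

\begin{proof}
We mark operators of level $n+1$ by a prime and sum over repeated indices. On $\core$ we have $VI_\Phi=I_\Phi V$ and
\begin{align*}
D'I_\Phi&=I_\Phi D+I_{\eta_i\Phi}\,\partial_iD\,,&W'I_\Phi&=I_\Phi W+I_{\eta_i\Phi}\,\partial_iW\,,\\
L'I_\Phi&=I_\Phi L+I_{[\Hf,\eta_i]\Phi}\,\partial_iD\,,&\Hf I_\Phi&=I_\Phi\Hf+I_{\Hf\Phi}\,.
\end{align*}
It follows that
\begin{align*}
R'I_\Phi&=I_\Phi R-R'I_{\eta_i\Phi}(\partial_iD)R\\
&=I_\Phi R+I_{\eta_i\Phi}\,\partial_iR+R'I_{\eta_j\eta_i\Phi}(\partial_jD)R(\partial_iD)R\,.
\end{align*}
Using these identities we move $I_\Phi$ from right to left through each summand of \eqref{H} or of its derivatives. For \eqref{T1} we stop in a given term as soon as at least one of the operators $\Hf,\eta_i$ has been applied to $\Phi$. For \eqref{T2} we stop as soon as at least two have been applied. By Leibniz' rule, the terms that are never stopped add up to the expressions subtracted in \eqref{T1} and \eqref{T2}.

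Each stopped term has degree at most $1$. It contains one insertion $I_{\Phi'}$, of size $C\delta\rho_n$ or $C\delta\rho_n^2$, respectively. If it still contains a factor $V$ or $D'$, then it was stopped inside an adjacent sign function, or a derivative of one, which has thereby become a chain of degree $0$. A chain to the right of $D'$ begins with $R'$. So Lemma~\ref{le-chain} applies to all stopped terms.

Finally, \eqref{T1} with $\nu=0$ gives $H^{n+1}[I_\Phi\psi]\le\|\Phi\|^2H^n[\psi]+C_\Phi\|\psi\|_+^2$ on $\core\cap\HR_n$. Thus $I_\Phi$ is continuous on $\form$, and the identities above extend to $\form$.
\end{proof}

\subsection{States far from the nucleus}

\begin{lemma}\label{le-far}
Consider the atom with $\theta=1$ and arbitrary $e$. Let $H:=H^\infty$, and let $\Sigma$ be the bottom of its spectrum for $\gamma=0$. Every bounded Lipschitz function $f$ of $\V x$ maps $\form$ continuously into itself, and
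\[
\tn{[H,f]}\le C\|\nabla f\|_\infty\,.
\]
If $\phi\in\form$ vanishes for $|\V x|\le r$, where $r\ge1$, then
\begin{equation}\label{far}
H[\phi]\ge\Sigma\|\phi\|^2-Cr^{-1}\|\phi\|_+^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The commutator $[D,f]=-i\valpha\cdot\nabla f$ is an insertion of degree $0$, so the bound on $[H,f]$ follows on $\core$ like \eqref{der}. For real Lipschitz $g$ it implies
\[
H[e^{ig}\phi]=H[\phi]+\SP{e^{ig}\phi}{[H,e^{ig}]\phi}\le H[\phi]+C_g\|\phi\|_+^2\,.
\]
Hence $e^{\pm ig}$ is continuous on $\form$. Every real bounded Lipschitz function is a multiple of $\sin g$ for such a $g$.

By density it suffices to prove \eqref{far} for $\phi\in\core$ vanishing on $\{|\V x|\le r/2\}$. Then $\phi=\zeta\phi$ for some $0\le\zeta\le1$ which vanishes on $\{|\V x|\le r/4\}$ and satisfies $|\nabla\zeta|\le4/r$. Lemma~\ref{le-chain}(c) gives
\[
w[S\phi]=\SP{S\phi}{w\zeta S\phi}+\SP{\phi}{Sw[S,\zeta]\phi}\le Cr^{-1}\|\phi\|_+^2\,.
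\]
Also $w[\phi]\le2r^{-1}\|\phi\|^2$, and \eqref{far} follows.
\end{proof}

\section{Lowering the infra-red cut-off}\label{sec-ir}

For $n\in\NN_0$ put $E_n:=\inf\spec H_n$ and $K^n:=H^n-E_n$. Throughout this section $|e|$ is small. Neither the smallness conditions nor the constants depend on $n$, $\gamma$, $\theta$, or $\V p$.

\subsection{Persistence of the gap}

\begin{lemma}\label{le-K}
There is $p_0\in(0,1/4]$, depending only on $\Lambda_0$, such that the fibers satisfy
\begin{equation}\label{Lip}
E_n(\V p-\V k)\ge E_n(\V p)-\tfrac12|\V k|\,,\qquad|\V p|\le p_0,\ \V k\in\RR^3.
\end{equation}
For the atom, and for fibers with $|\V p|\le p_0$, we have $K^n\ge\frac12d\Gamma(1_{\{\omega\le\rho_n\}}\omega)$ and
\begin{align}
\rho_n\|\psi\|_{+,n}^2&\le C\,(K^n+\rho_n)[\psi]\,,\label{Kco}\\
\pm(H^m-H^n)&\le C|e|\,(K^n+\rho_n)\,,\qquad n\le m\le\infty\,.\label{Krb}
\end{align}
\end{lemma}

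\begin{proof}
Since $\jb{\V q-\pf}+\Hf\ge\jb{\V q}$, with equality on the vacuum, \eqref{co} gives
\begin{equation}\label{crude}
|E_n(\V q)-\jb{\V q}|\le C|e|\jb{\V q}\,,\qquad\V q\in\RR^3.
\end{equation}
If $|\V k|\ge p_0$, this yields $E_n(\V p)-E_n(\V p-\V k)\le p_0^2+C|e|\le|\V k|/2$ for small $|e|$.

Let $|\V k|\le p_0$ and $\V q:=\V p-\V k$. For a normalized approximate minimizer $\psi$ of $H_n(\V q)$ put $f(\xi'):=H_n(\V q+\xi')[\psi]$. On the unit ball, the second derivatives of $f$ are bounded by \eqref{der}, and $f\ge1-C|e|$. Moreover $f(0)\le1+C(p_0^2+|e|)$. Taylor's formula with $|\xi'|=p_0$ gives $|\nabla f(0)|\le C(p_0+|e|/p_0)$. Therefore
\[
E_n(\V p)\le f(\V k)\le f(0)+C(p_0+|e|/p_0)\,|\V k|\,.
\]
Choosing first $p_0$ and then $|e|$ small we obtain \eqref{Lip}.

Fix the momenta of the photons in $\{\omega\le\rho_n\}$. Let $\V k$ be their sum and $s\ge|\V k|$ their energy. Then $H^n$ acts as $H_n+s$ with $\V p$ replaced by $\V p-\V k$. For the atom this replacement is a unitary equivalence, and for the fiber we have \eqref{Lip}. This proves the lower bound on $K^n$. By \eqref{co0} and \eqref{co} we also have $\|\psi\|_+^2\le C(K^n+1)[\psi]$, and \eqref{Kco} follows. Combining it with \eqref{soft} gives \eqref{Krb}.
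\end{proof}

In the rest of this section fibers satisfy $|\V p|\le p_0$. We fix $\kappa\in(0,1/4]$ and allow constants and smallness conditions to depend on it. Consider the following statement.

\smallskip\noindent
{\bf (G$_n$)} {\em $E_n$ is an eigenvalue of $H_n$ of multiplicity two, and $\mu_3(H_n)\ge E_n+\kappa\rho_n$. For the atom, and for the fiber at $\V p=0$, the eigenvectors belonging to $E_n$ are even.}

\smallskip\noindent
When (G$_n$) holds, $\Pi_n$ denotes the projection onto this eigenspace.

\begin{lemma}\label{le-gap}
{\rm(G$_n$)} implies {\rm(G$_{n+1}$)}. Moreover $|E_{n+1}-E_n|\le C|e|\rho_n$.
\end{lemma}

\begin{proof}
On $\HR_{n+1}\ominus\HR_n$ we have $K^n\ge\rho_{n+1}/2\ge\kappa\rho_n$. So the part of $K^n$ in $\HR_{n+1}$ has a two-dimensional kernel, and the rest of its spectrum lies in $[\kappa\rho_n,\infty)$. By \eqref{Krb} and the min-max principle,
\[
|\mu_j(H_{n+1})-E_n|\le C|e|\rho_n\ \ (j=1,2),\qquad\mu_3(H_{n+1})\ge E_n+(\kappa-C|e|)\rho_n\,.
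\]
For small $|e|$ we get $\mu_3-\mu_2\ge\kappa\rho_{n+1}$. Thus $\mu_1$ and $\mu_2$ are eigenvalues, and they coincide by Kramers' theorem. When parity is a symmetry, the upper bound on $\mu_2$ also holds in the even subspace. So both eigenvectors are even.
\end{proof}

\subsection{Comparison of consecutive ground states}

Assume (G$_n$), and let $\psi_n\in\Ran\Pi_n$ be normalized. Because of the symmetry $\vartheta$, the form $\partial_iH^n$ is a real multiple $v_{n,i}$ of the scalar product on $\Ran\Pi_n$. Hence there are unique vectors $u_{n,i}\in\form\cap\HR_n$ with
\begin{equation}\label{u}
K^nu_{n,i}=(\partial_iH^n-v_{n,i})\psi_n\,,\qquad\Pi_nu_{n,i}=0\,.
\end{equation}
We set
\[
U_n:=1+\max_i\|u_{n,i}\|_+\,,\qquad M_{n,ij}:=\partial_i\partial_jH^n[\psi_n]-2\operatorname{Re}K^n[u_{n,i},u_{n,j}]\,.
\]
From \eqref{der}, \eqref{Kco}, and the gap we obtain
\begin{equation}\label{apriori}
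\|\psi_n\|_++|v_n|+\rho_nU_n\le C\,.
\end{equation}
For the atom $v_n=0$, since $\partial_iH^n$ is odd and $\psi_n$ is even. For the fiber, write $v_n=(v_n',v_n'')$. Using $\psi_n$ as a trial vector at $\V p-\V k$ in \eqref{Lip} and letting $\V k\to0$ shows that $|v_n'|\le1/2$.

\begin{proposition}\label{prop-step}
Assume {\rm(G$_n$)}. For every normalized $\psi_n\in\Ran\Pi_n$ there is a normalized $\psi_{n+1}\in\Ran\Pi_{n+1}$ such that
\begin{equation}\label{step}
U_{n+1}\le(1+C|e|)\,U_n\,,\qquad|M_{n+1}-M_n|\le C|e|\rho_nU_n^2\,.
\end{equation}
For the atom we have, in addition, $\|\psi_{n+1}-\psi_n\|\le C|e|\rho_nU_n$.
\end{proposition}

\begin{proof}
We drop the index $n$ from $\rho,\psi,u,v,U$, and put $\epsilon:=|e|\rho U$. By \eqref{apriori}, $\epsilon\le C|e|$. The symbol $O_\pm(s)$ denotes a vector whose norm $\|\cdot\|_{\pm,n}$ is at most $Cs$. Let $\Pi:=\Pi_{n+1}$, with complement $\Pi^\perp$ in $\HR_{n+1}$.

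By \eqref{Krb} and Lemma~\ref{le-gap}, $K^n+\rho\le2(K^{n+1}+\rho)$. So \eqref{Kco} and (G$_{n+1}$) give, for $\phi\in\form\cap\HR_{n+1}$,
\begin{equation}\label{res}
\|\Pi\phi\|_{+,n}\le C\|\Pi\phi\|\,,\qquad\rho\,\|\Pi^\perp\phi\|_{+,n}^2\le C\,K^{n+1}[\Pi^\perp\phi]\,.
\end{equation}

\smallskip\noindent{\em Step 1: The state of the shell.}
In $\Fock_n$ consider
\[
\Hf+v\cdot\eta=d\Gamma(\omega-v'\cdot\V k)+\varphi(\tilde v\cdot\V g)\,,\qquad\tilde v:=\theta v'+(1-\theta)v''.
\]
The normalized coherent vector $\Phi$ with parameter $z:=-\tilde v\cdot\V g/(\omega-v'\cdot\V k)$ is an eigenvector of this operator. Its eigenvalue $\lambda$ satisfies $|\lambda|\le Ce^2\rho$, and $\|z\|\le C|e|$ by \eqref{G}. Hence $\|(1+\Nf)^r(\Phi-\Omega)\|\le C_r|e|$ for every $r$.

On $\Fock_n$ we have $|\pf|\le\Hf\le\rho\Nf$, and $\|\V g\|\le|e|\rho$. Therefore Lemma~\ref{le-shell} applies to $\Phi$ with $\delta=C|e|$, and to $\eta_i\Phi$ with $\delta=C|e|\rho$. For the atom, $\Phi=\Omega$.

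\smallskip\noindent{\em Step 2: The new ground state.}
By \eqref{T2}, \eqref{u}, and \eqref{T1},
\begin{align*}
(H^{n+1}-E_n)(\psi\otimes\Phi)&=\lambda\,\psi\otimes\Phi+\sum_i(K^nu_i)\otimes\eta_i\Phi+O_-(|e|\rho^2)\,,\\
(H^{n+1}-E_n)(u_i\otimes\eta_i\Phi)&=(K^nu_i)\otimes\eta_i\Phi+O_-(|e|\rho^2U)\,.
\end{align*}
The vector $\tilde\psi:=\psi\otimes\Phi-\sum_iu_i\otimes\eta_i\Phi$ thus satisfies
\[
\tilde\psi=\psi\otimes\Phi+O_+(\epsilon)\,,\qquad(H^{n+1}-E_n-\lambda)\tilde\psi=O_-(\rho\epsilon)\,.
\]
Since $|E_{n+1}-E_n-\lambda|\le C|e|\rho$, we have $H^{n+1}-E_n-\lambda\ge\frac12K^{n+1}$ on $\Ran\Pi^\perp$. Testing with $\Pi^\perp\tilde\psi$ and using \eqref{res} gives $\Pi^\perp\tilde\psi=O_+(\epsilon)$. We define $\psi_{n+1}:=\Pi\tilde\psi/\|\Pi\tilde\psi\|$ and obtain
\begin{equation}\label{new}
\psi_{n+1}=\psi\otimes\Phi+O_+(\epsilon)\,.
\end{equation}
This proves the additional claim for the atom. With \eqref{der} and \eqref{T1} it also gives
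\begin{equation}\label{exp}
\big|\partial^\nu H^{n+1}[\psi_{n+1}]-\partial^\nu H^n[\psi]\big|\le C\epsilon\,,\qquad|\nu|=1,2\,.
\end{equation}

\smallskip\noindent{\em Step 3: The vectors $u_{n+1,i}$.}
Put $\tilde u_i:=u_i\otimes\Phi$. By \eqref{new}, \eqref{exp}, \eqref{T1}, and \eqref{u},
\[
K^{n+1}u_{n+1,i}=(\partial_iH^{n+1}-v_{n+1,i})\psi_{n+1}=(K^nu_i)\otimes\Phi+O_-(\epsilon)\,.
\]
By \eqref{T1} and Lemma~\ref{le-gap},
\begin{equation}\label{Ku}
K^{n+1}\tilde u_i=(K^nu_i)\otimes\Phi+O_-(\epsilon)\,.
\end{equation}
Subtracting, we find
\begin{equation}\label{Kdiff}
K^{n+1}(u_{n+1,i}-\tilde u_i)=O_-(\epsilon)\,.
\end{equation}
Now \eqref{res} yields $u_{n+1,i}=\Pi^\perp\tilde u_i+O_+(|e|U)$.

The orthonormal basis $\psi_{n+1},\vartheta\psi_{n+1}$ of $\Ran\Pi$ lies within distance $C|e|$ of $\Ran\Pi_n\otimes\Omega$, and that space is orthogonal to $\tilde u_i$. So $\Pi\tilde u_i=O_+(|e|U)$ by \eqref{res}. Also $\tilde u_i=u_i\otimes\Omega+O_+(|e|U)$. Altogether,
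\[
\|u_{n+1,i}\|_+\le\|u_{n+1,i}\|_{+,n}\le\|u_i\|_++C|e|U\,.
\]
This is the first bound in \eqref{step}.

Finally, $u_{n+1,i}$ and $\tilde u_i$ are both $O_+(U)$. Hence \eqref{Kdiff} and \eqref{Ku} imply
\[
K^{n+1}[u_{n+1,i},u_{n+1,j}]=K^{n+1}[\tilde u_i,\tilde u_j]+O(\epsilon U)=K^n[u_i,u_j]+O(\epsilon U)\,.
\]
Together with \eqref{exp} this proves the second bound.
\end{proof}

From now on $|e|$ is so small that $1+C|e|\le2^{1/4}$ in \eqref{step}.

\section{Existence of a spectral gap}\label{sec-gap}

We need an index $n$ at which the atom satisfies (G$_n$). This index may depend on $\gamma$, but $\kappa$ must not.

\subsection{The mass shell}

Put
\[
t(\V p):=\jb{\V p}-1\,,\qquad\kappa_0:=2/\Lambda_0\le1/4\,,\qquad\Sigma_n:=E_n(\V 0)\,.
\]

\begin{proposition}\label{prop-shell}
Let $|e|$ be small and $n\in\NN_0$. For $|\V p|\le p_0$ the fiber satisfies {\rm(G$_n$)} with $\kappa=\kappa_0$, and
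\begin{equation}\label{shell1}
|E_n(\V p)-\Sigma_n-t(\V p)|\le C|e|\,t(\V p)\,,\qquad\|\Pi_n(\V p)-\Pi_n(\V 0)\|\le C\rho_n^{-1/4}|\V p|\,.
\end{equation}
For all $\V p\in\RR^3$,
\begin{equation}\label{shell2}
H_n(\V p)\ge\Sigma_n+\big(1-C|e|-C\rho_n^{1/2}\big)\,t(\V p)+\tfrac12\kappa_0\rho_n\,\Pi_n(\V 0)^\perp.
\end{equation}
\end{proposition}

\begin{proof}
The matrix $H_0(\V p)$ has the double eigenvalues $\jb{\V p}$ and $\jb{\V p}+2$, and $H_0(\V 0)=2-\beta$. So (G$_0$) holds. Lemma~\ref{le-gap} and Proposition~\ref{prop-step} give (G$_n$) for all $n$, together with
\[
U_n\le C\rho_n^{-1/4},\qquad|M_n-M_0|\le C|e|\sum_j\rho_j^{1/2}\le C|e|\,.
\]
By \eqref{der}, $H_n(\V p)$ is a smooth family of closed forms on a fixed domain. Its lowest eigenvalue is isolated and does not split. Regular perturbation theory therefore gives, for $i,j\le3$,
\[
\partial_{p_i}\partial_{p_j}E_n=M_{n,ij}\,,\qquad(\partial_{p_i}\Pi_n)\psi_n=-u_{n,i}\,,\qquad(\partial_{p_i}\Pi_n)\vartheta\psi_n=-\vartheta u_{n,i}\,.
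\]
Thus $\|\partial_{p_i}\Pi_n\|\le CU_n$, and the Hessian of $E_n(\V p)-\jb{\V p}$ is $O(|e|)$. The latter function is even, so its gradient vanishes at $\V 0$. This proves \eqref{shell1}.

For $|\V p|\le p_0$, \eqref{shell2} follows from $H_n(\V p)\ge E_n(\V p)+\kappa_0\rho_n\Pi_n(\V p)^\perp$ and
\[
\Pi_n(\V p)^\perp\ge\tfrac12\Pi_n(\V 0)^\perp-\|\Pi_n(\V p)-\Pi_n(\V 0)\|^2.
\]
For $|\V p|\ge p_0$ it follows from \eqref{crude}, because $t(\V p)\ge p_0^2/3$ there.
\end{proof}

\subsection{Small Coulomb coupling}

\begin{proposition}\label{prop-small}
There are $\gamma_1,e_1>0$, depending only on $\Lambda_0$, such that the following holds for $0<\gamma\le\gamma_1$ and $|e|\le e_1$. The atom satisfies {\rm(G$_n$)} with $\kappa=\kappa_0/16$ at the index $n$ determined by $\gamma^2/2<\rho_n\le\gamma^2$.
\end{proposition}

\begin{proof}
In this proof $o(1)$ refers to $(e,\gamma)\to(0,0)$, with no relation between the two parameters. Let $F:=\int^\oplus(H_n(\V p)-\Sigma_n)\,d\V p$. It commutes with $S=S^n$, and $F\ge\frac12t(\V p)$ by \eqref{shell2}. The atomic operator is
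\[
H_n=\Sigma_n+F-\tfrac\gamma2(w+SwS)\,.
\]

\smallskip\noindent{\em The potential.}
Put $\ell:=\gamma^{-2/3}$ and write $w=w_1+w_2$ with $w_1:=\min\{w,1/\ell\}$. Then
\[
\|Sw_1S-w_1\|=\|[S,w_1]\|\le\|\nabla w_1\|_\infty=\ell^{-2}.
\]
The inequalities of Kato and Hardy give $0\le w_2\le\frac\pi2|\V p|$ and $w_2\le\ell w^2\le4\ell\V p^2$. Splitting momenta at $|\V p|=1$ we obtain $w_2\le C\ell\,t(\V p)\le C\ell F$. Hence also $Sw_2S\le C\ell F$. It follows that
\begin{equation}\label{pot}
\pm\big(H_n-\Sigma_n-F+\gamma w\big)\le C\gamma^{1/3}(F+\gamma^2)\,.
\end{equation}

\smallskip\noindent{\em Lower bound.}
By \eqref{pot} and \eqref{shell2},
\begin{equation}\label{lower}
H_n-\Sigma_n\ge h\otimes1+\tfrac18\kappa_0\gamma^2\,1\otimes\Pi_n(\V 0)^\perp-o(1)\gamma^2,
\end{equation}
where $h:=(1-o(1))\,t(\V p)-\gamma w$ acts on scalar functions. Let $\delta:=\gamma^{1/3}$ and $Q:=1_{\{|\V p|\le\delta\}}$. Then
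\[
w\le(1+\delta)\,QwQ+(1+\delta^{-1})\,Q^\perp wQ^\perp.
\]
For $|\V p|\ge\delta$ we have $t(\V p)\ge\delta|\V p|/3$, which absorbs the second term by Kato's inequality. For $|\V p|\le\delta$ we have $t(\V p)\ge(1-\delta)\V p^2/2$. Thus
\[
h\ge Q\big((1-o(1))\V p^2/2-(1+\delta)\gamma w\big)Q\,.
\]
The spectrum of non-relativistic hydrogen and the min-max principle give
\[
\mu_1(h)\ge-(\tfrac12+o(1))\gamma^2,\qquad\mu_2(h)\ge-(\tfrac18+o(1))\gamma^2.
\]
As $\Pi_n(\V 0)$ has rank two, \eqref{lower} yields
\begin{equation}\label{mu3}
\mu_3(H_n)\ge\Sigma_n+\big(-\tfrac12+\tfrac18\kappa_0-o(1)\big)\gamma^2.
\end{equation}

\smallskip\noindent{\em Upper bound.}
Fix a normalized radial function $\phi$ with $\hat\phi\in C_0^\infty(\RR^3)$ and
\[
\tfrac12\|\nabla\phi\|^2-w[\phi]\le-\tfrac12+\tfrac1{32}\kappa_0\,.
\]
Let $\phi_\gamma:=\gamma^{3/2}\phi(\gamma\,\cdot)$. For $\chi\in\Ran\Pi_n(\V 0)$ define $\Psi$ by
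\[
\hat\Psi(\V p):=\hat\phi_\gamma(\V p)\,\Pi_n(\V p)\chi\,.
\]
This vector is even and has momentum support in $\{|\V p|\le C\gamma\}$. If $\|\chi\|=1$, then \eqref{shell1} and Kato's inequality give
\begin{gather*}
\|\Psi-\phi_\gamma\otimes\chi\|\le C\gamma^{1/2},\qquad\|w^{1/2}(\Psi-\phi_\gamma\otimes\chi)\|\le C\gamma\,,\\
F[\Psi]\le\tfrac12(1+C|e|)\,\gamma^2\|\nabla\phi\|^2.
\end{gather*}
In particular $\gamma w[\Psi]=(w[\phi]+o(1))\gamma^2$. By \eqref{pot} we have found a two-dimensional space of even vectors on which
\[
H_n\le\Sigma_n+\big(-\tfrac12+\tfrac1{32}\kappa_0+o(1)\big)\gamma^2.
\]
Comparison with \eqref{mu3} shows that $\mu_3(H_n)-\mu_2(H_n)\ge\kappa_0\gamma^2/16$ for small $|e|$ and $\gamma$. It also shows that the two lowest eigenvectors are even. Their eigenvalues coincide by Kramers' theorem.
\end{proof}

\subsection{Coulomb coupling bounded away from zero}

\begin{proposition}\label{prop-large}
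For every $\gamma_1\in(0,\gc]$ there is $\kappa>0$ such that the atom satisfies {\rm(G$_0$)} for all $\gamma\in[\gamma_1,\gc]$.
\end{proposition}

\begin{proof}
The operator $H_0=B_\gamma+1-S_{\V 0}$ acts in $L^2(\RR^3,\CC^4)$. Its part in $\{S_{\V 0}=-1\}$ lies above $2$. From $B_\gamma\le\jb{\V p}-\gamma w/2$ and scaling we get $E_0<1$.

Let $\zeta_0^2+\zeta_1^2=1$, where $\zeta_0$ has compact support, $\zeta_1$ vanishes for $|\V x|\le r$, and $|\nabla\zeta_j|\le C/r$. Lemma~\ref{le-far} with $e=0$ and \eqref{co0} give
\[
(1+C/r)\,H_0[\phi]\ge\|\zeta_1\phi\|^2=\|\phi\|^2-\|\zeta_0\phi\|^2.
\]
Multiplication by $\zeta_0$ is compact from the Sobolev space of order $1/4$ to $L^2$. So the spectrum of $H_0$ below $1$ is discrete, and $E_0$ is an isolated eigenvalue.

We now use the partial wave decomposition of \cite{EPS}. In the channel with total angular momentum $j$ and orbital angular momentum $l=j\pm\frac12$, the Brown-Ravenhall form is
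\[
b_{l,l'}[f]=\int_0^\infty\jb p\,|f(p)|^2dp-\frac\gamma\pi\int_0^\infty\!\!\int_0^\infty\overline{f(p)}\,k_{l,l'}(p,q)f(q)\,dp\,dq\,.
\]
Here $l'=2j-l$ and
\[
k_{l,l'}(p,q)=n_+(p)n_+(q)\,Q_l(s)+n_-(p)n_-(q)\,Q_{l'}(s)\,,
\]
with $s=\frac12(p/q+q/p)$ and $n_\pm(p)^2=\frac12(1\pm\jb p^{-1})$. The Legendre functions of the second kind satisfy $Q_0>Q_1>\dots>0$, and $n_+>n_->0$. Hence $k_{0,1}>k_{l,l'}>0$ almost everywhere for every other channel. For $f$ of finite kinetic energy,
\[
b_{l,l'}[f]=b_{0,1}[|f|]+\frac\gamma\pi\iint\Big(k_{0,1}|f(p)||f(q)|-k_{l,l'}\operatorname{Re}\overline{f(p)}f(q)\Big)dp\,dq\,.
\]
The integrand is non-negative. By lower semi-continuity and Fatou's lemma, the relation persists with ``$\ge$'' on the closed form domain, also for $\gamma=\gc$.

Consequently every minimizer belongs to the channel $l=0$, $j=\frac12$ and has constant phase. A linear space of functions of constant phase is at most one-dimensional. So $E_0$ has multiplicity $2j+1=2$, and its eigenvectors are even because $l=0$.

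It remains to bound the gap uniformly. Each $\mu_j(H_0)$ is continuous in $\gamma<\gc$, where the form norm is equivalent to that of $|D_{\V 0}|$. It is non-increasing in $\gamma$. As an infimum of continuous functions over subspaces of a common form core, it is upper semi-continuous. Hence it is continuous at $\gc$ as well. The positive function $\mu_3-\mu_1$ therefore has a positive minimum on $[\gamma_1,\gc]$.
\end{proof}

\section{Existence and multiplicity of ground states}\label{sec-ex}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Propositions~\ref{prop-small} and~\ref{prop-large} there is $\kappa\in(0,1/4]$, depending only on $\Lambda_0$, with the following property. For $|e|\le e_1$ and every $\gamma\in(0,\gc]$, the atom satisfies (G$_{n_0}$) for some $n_0=n_0(\gamma)$. Choose $e_0\le e_1$ so small that Section~\ref{sec-ir} applies with this $\kappa$. Then (G$_n$) holds for all $n\ge n_0$.

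Let $H:=H^\infty$ and $E:=\inf\spec H$. By \eqref{Krb},
\begin{equation}\label{final}
|E-E_n|\le C|e|\rho_n\,,\qquad H-E\ge\tfrac12K^n-C|e|\rho_n\,.
\end{equation}

\smallskip\noindent{\em Existence.}
Proposition~\ref{prop-step} provides normalized vectors $\psi_n\in\Ran\Pi_n$ with
\[
\|\psi_{n+1}-\psi_n\|\le C\rho_n2^{(n-n_0)/4}U_{n_0}\,.
\]
They converge to a normalized even vector $\psi$. By \eqref{Krb}, $H[\psi_n]\le E_n+C|e|\rho_n\to E$. Since the form is closed, $\psi\in\form$ and $H[\psi]\le E$. Thus $\psi$ and $\vartheta\psi$ are orthogonal even ground states.

\smallskip\noindent{\em Multiplicity.}
Let $\phi$ be any normalized ground state, and let $\phi_n$ be its projection onto $\HR_n$. The space $\HR_n$ reduces $K^n\ge0$. So (G$_n$) and \eqref{final} give
\[
\kappa\rho_n\|\phi_n-\Pi_n\phi\|^2\le K^n[\phi_n]\le K^n[\phi]\le C|e|\rho_n\,.
\]
After decreasing $e_0$ we have $\|\phi_n-\Pi_n\phi\|\le1/2$. On the unit sphere of a finite-dimensional space of ground states, $\phi_n\to\phi$ uniformly. Hence the rank two operator $\Pi_n$ is injective on this space for large $n$. The multiplicity of $E$ is therefore two.

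\smallskip\noindent{\em Conclusion.}
By \eqref{co}, $H\ge2$ on $\{S=-1\}$, whereas $E\le1+C|e|$. So the ground states of $H$ are precisely the transforms of those of $H^+_{\gamma,\theta}$. They carry a two-dimensional representation of $SU(2)$ in which the rotation by $2\pi$ acts as $-1$. This is the representation of spin $1/2$.
\end{proof}

\section{Infra-red bounds and finite multiplicity}\label{sec-finite}

Now let $\theta=1$, let $e$ be arbitrary, and consider the atom with $\gamma\in(0,\gc]$. We return to the original representation. This leaves $T$ and $w$ unchanged and turns $D^0$ into $D_{\V 0}$.

Let $H:=H^\infty$, $E:=\inf\spec H$, and $K:=H-E$. The matrix $\alpha_1\alpha_2\alpha_3\beta$ anti-commutes with $D_{\V A}$. Hence the part of $H$ in $\{S=-1\}$ is unitarily equivalent to $H^+_{\gamma,1}+2$, and $H$ has the same ground states as $H^+_{\gamma,1}$. We use that $E<\Sigma$ \cite[Theorem~2.4]{KMS} and that $E$ is an eigenvalue \cite{KMS,KM}.

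In this section constants may also depend on a positive lower bound for $\Sigma-E$, but not on the choice of a ground state. By \eqref{co1},
\begin{equation}\label{co2}
\|\phi\|_+^2\le C\,(K+1)[\phi]\,,\qquad\|(K+s)^{-1}\phi\|_+\le Cs^{-1}\|\phi\|_-\,,\quad0<s\le\Lambda_0\,.
\end{equation}

\begin{proposition}\label{prop-IR}
Every normalized ground state $\psi$ satisfies $\||\V x|\psi\|+\|\psi\|_+\le C$. Moreover,
\[
a(k)\psi=\V G(k)\cdot\V Z(\V k)\quad\text{for almost every }k,
\]
where $\V Z:\{0<|\V k|\le\Lambda_0\}\to\HR^3$ is bounded by $C$. For each $\rho>0$, $\V Z$ is Lipschitz on $\{|\V k|\ge\rho\}$ with a constant independent of $\psi$.
\end{proposition}

\begin{proof}
{\em Localization.}
The bound on $\|\psi\|_+$ is contained in \eqref{co2}. Let $f:=\min\{(|\V x|-r)_+,M\}$. For large fixed $r$, \eqref{far} and \eqref{co2} give $\|f\psi\|_+^2\le CK[f\psi]$. By Lemma~\ref{le-far},
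\[
K[f\psi]=\SP{f\psi}{[H,f]\psi}\le C\|f\psi\|_+\,.
\]
Letting $M\to\infty$ we obtain $\||\V x|\psi\|\le C$.

\smallskip\noindent{\em Gauge invariance.}
For $\xi\in\RR^3$ with $0<|\xi|\le2\Lambda_0$ we have $H(\xi,0)=e^{-i\xi\cdot\V x}He^{i\xi\cdot\V x}$. The vector $u_\xi:=|\xi|^{-1}(1-e^{-i\xi\cdot\V x})\psi\in\form$ therefore satisfies
\[
Ku_\xi=|\xi|^{-1}\big(H(\xi,0)-H\big)e^{-i\xi\cdot\V x}\psi\,.
\]
By \eqref{der}, $\|Ku_\xi\|_-\le C$. Since $\|u_\xi\|\le\||\V x|\psi\|$, \eqref{co2} gives $\|u_\xi\|_+\le C$. In particular, $\V k\mapsto e^{-i\V k\cdot\V x}\psi$ is Lipschitz on $\{|\V k|\le\Lambda_0\}$ with respect to $\|\cdot\|_+$. Taking $\xi=s\V e_i$ and using \eqref{der} again, we find
\begin{equation}\label{gauge}
\|(\partial_iH)\psi-Ku_{s\V e_i}\|_-\le Cs\,,\qquad i=1,2,3\,.
\end{equation}

\smallskip\noindent{\em Pull-through formula.}
Let $f$ be a one-photon function with $\omega^{-1/2}f\in L^2$. Then
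\[
[a(f),D]=\valpha\cdot\SP{f}{e^{-i\V k\cdot\V x}\V G}\,,\qquad[a(f),L]=\valpha\cdot\SP{f}{\omega e^{-i\V k\cdot\V x}\V G}\,.
\]
So \eqref{H} gives
\begin{equation}\label{pull}
[a(f),H]=a(\omega f)+\int\overline{f(k)}\,\V G(k)\cdot\V J(\V k)\,dk\,.
\end{equation}
Here $J_i(\V k)$ arises from the expression for $\partial_iH$ by replacing the insertion $\partial_iD=\alpha_i$ with $\alpha_ie^{-i\V k\cdot\V x}$ and adding
\[
-\frac{|\V k|}{2\pi}\,S\int R(y)\,\alpha_ie^{-i\V k\cdot\V x}R(y)\,dy\,.
\]
Identity \eqref{pull} holds as a form on the vectors in $\core$ with finitely many photons. It extends by continuity to the form domain of $(B_\gamma+\Hf)(1+\Hf)$. That space contains $\dom(H)=\dom(H^0)$, and $a(k)\phi\in\form$ almost everywhere for each of its elements $\phi$. We apply \eqref{pull} to $\psi$, test with a countable dense set of vectors, and vary $f$. This yields
\[
(K+|\V k|)\,a(k)\psi=-\V G(k)\cdot\V J(\V k)\psi\quad\text{for almost every }k.
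\]
Accordingly we set $\V Z(\V k):=-(K+|\V k|)^{-1}\V J(\V k)\psi$.

Moving $e^{-i\V k\cdot\V x}$ to the right changes $\xi'=0$ into $\xi'=\V k$ in the factors it passes. Thus $\V J(\V k)=\tilde{\V J}(\V k)e^{-i\V k\cdot\V x}$, where $\tilde{\V J}$ is bounded and Lipschitz with respect to $\tn{\cdot}$ by Lemma~\ref{le-chain}. Hence $\V k\mapsto\V J(\V k)\psi$ is bounded and Lipschitz with respect to $\|\cdot\|_-$. With \eqref{co2} and the resolvent identity this gives the Lipschitz bound on $\V Z$.

Since $J_i(\V 0)=\partial_iH$, \eqref{gauge} also gives $\|J_i(\V k)\psi-Ku_{|\V k|\V e_i}\|_-\le C|\V k|$. By \eqref{co2} we conclude that $\|Z_i(\V k)\|\le\|u_{|\V k|\V e_i}\|+C\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
By Proposition~\ref{prop-IR} and \eqref{G}, all normalized ground states satisfy
\begin{equation}\label{number}
\Nf[\psi]\le Ce^2\Lambda^2.
\end{equation}
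Let $\varepsilon>0$. Divide $\{\rho\le|\V k|\le\Lambda\}$ into finitely many cells $c$. Let $\pi$ be the projection in the one-photon space onto the span of the functions $1_cG_i$, $i=1,2,3$. Replace $\V Z$ by $0$ for $|\V k|<\rho$ and by one of its values on each cell. The resulting approximation of $k\mapsto a(k)\psi$ lies in $\Ran\pi\otimes\HR$. If first $\rho$ and then the cells are chosen small, Proposition~\ref{prop-IR} gives
\[
\|(1-\Gamma(\pi))\psi\|^2\le d\Gamma(1-\pi)[\psi]\le\varepsilon
\]
for all normalized ground states simultaneously.

The projection $\Gamma(\pi)1_{\{\Nf\le M\}}$ has finite rank in $\Fock$. By \eqref{number} it changes each such $\psi$ by at most $2\varepsilon^{1/2}$ if $M$ is large. It preserves the bounds on $\||\V x|\psi\|$ and $\||D_{\V 0}|^{1/4}\psi\|$. By Rellich's theorem it therefore maps the normalized ground states into a relatively compact set. So the unit sphere of the eigenspace is totally bounded, and the eigenspace is finite-dimensional.

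Finally, fix $e$ and $\gamma$, take $\Lambda_0=8$, and let $\Lambda\to0$. By \eqref{hard} and \eqref{co0},
\[
\pm(H-H^0)\le C\Lambda^{1/2}H^0,
\]
and the same holds for $\gamma=0$. Hence $\Sigma\to1$ and $E\to E_0<1$. The constant in \eqref{number} thus stays bounded. Uniformly over normalized ground states we obtain $\Nf[\psi]\to0$ and $H^0[\psi]\to E_0$.

The first limit shows that $\psi$ is close to its component in $\HR_0$. The second, together with Proposition~\ref{prop-large}, then gives $\|\psi-\Pi_0\psi\|\to0$. For small $\Lambda$ the rank two projection $\Pi_0$ is therefore injective on the eigenspace. The multiplicity is positive and even, so it equals two.
\end{proof}

\end{document}
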